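\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem \thesubsection}
\newtheorem*{lem}{Lemma \thesubsection}
\newtheorem*{cor}{Corollary \thesubsection}
\theoremstyle{remark}
\newtheorem*{rem}{Remark \thesubsection}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fl}{Fl}

\title{Normality of the Cartan geometries on curved orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
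\keywords{Cartan geometry, holonomy reduction, curved orbit, parabolic
geometry, normal Cartan connection}

\begin{document}

\begin{abstract}
A holonomy reduction splits the base of a Cartan geometry into curved
orbits, each with a Cartan connection of its own. We prove that for a
torsion-free normal parabolic geometry all these connections satisfy an
Einstein-type equation, and that they are normal on all orbits modelled
on generalised flag manifolds. Nothing is assumed about the subgroup
defining the reduction or the codimension of the orbit. In the presence
of torsion we identify a quadratic obstruction to normality, and we show
by examples that both regularity and normality can fail. For arbitrary
Cartan geometries, we extend the comparison theorem for holonomy
reductions from neighbourhoods of points to neighbourhoods of whole
embedded orbits.
\end{abstract}

\maketitle

\section{Introduction}

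Einstein metrics, their conformal infinities, and Fefferman spaces can all
be described by reducing the holonomy of a Cartan connection. The common
framework is the curved orbit theorem of \v Cap, Gover and Hammerl
\cite[Theorem 2.6]{CGH}. If a geometry of type $(G,P)$ has a holonomy
reduction to $H\subset G$, then its base decomposes into initial
submanifolds. Near each point the decomposition looks like that of $G/P$
into $H$-orbits, and every piece inherits a Cartan connection. An
intrinsic approach to this theory is given in \cite{Er}.

The theorem does not say \emph{which} Cartan connection is inherited. In
most applications one starts from the normal connection of a parabolic
geometry. One then needs to know that a metric induced on an orbit is
Einstein, or that a conformal or CR structure induced on an orbit comes
with its normal connection. Only in that case are the tractor calculus and
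the invariants of the orbit obtained by restriction from the ambient
space.

So far this has been checked for particular families of reductions.
Projective and conformal examples are treated in \cite[Sections 3.2 and
3.5]{CGH}, while the consequences of normality for their complex analogues
are only indicated there. For Fefferman-type constructions see \v Cap and
Gover \cite{CG}, Alt \cite{Alt}, Hammerl and Sagerschnig \cite{HS1,HS2},
and Doubrov and Slov\'ak \cite{DS}. Einstein conditions on open orbits
were found by Armstrong \cite{Arm} for parallel involutions, and by Alt,
Di Scala and Leistner \cite{ADL} for certain conformal holonomy groups.
The difficulty with a general statement is that normality is defined using
the Killing form and the grading. Those of $H$ need not be compatible with
those of $G$, and $H$ need not even be reductive.

In this article we prove the general statement for torsion-free normal
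parabolic geometries. These include all conformal, projective and
integrable CR structures. The idea is to replace normality by the
vanishing of a Ricci trace, which makes sense for every Cartan geometry
and restricts to every curved orbit. We show that for torsion-free
parabolic geometries the two conditions are equivalent. That normality
implies the Ricci condition amounts to the separate vanishing of the two
summands of the Kostant codifferential on the curvature. This property is
used in \cite[Proposition 3.1]{HS2}, where it is explained how to obtain
it from \cite[Corollary 3.2]{Cap}. The converse is the main new step. It
comes from a twice contracted Bianchi identity and a sum of squares.

One would like to drop torsion-freeness, but this is impossible. We
construct normal geometries with $G=SO_0(6,6)$ and $\h=\mathfrak{so}(6,5)$
for which the induced connection is not regular, or is regular but not
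normal. What survives is a criterion in terms of a tensor $\Theta$ which
is quadratic in the curvature. It applies in particular to all normal
$|1|$-graded geometries, whatever their torsion.

The article is organised as follows. After fixing notation, we state the
strengthened curved orbit theorem in \ref{main}. Its first part holds for
all Cartan geometries and shows that the decomposition near an embedded
orbit depends only on a principal bundle over that orbit. The other parts
concern normality. The relation between normality and the Ricci trace is
established in \ref{two}, and the proof is completed in \ref{proof}.
Section \ref{apps} contains applications and the counterexamples.

\section{Curved orbits and normality}

\subsection{Holonomy reductions}\label{red}
Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$. For $X\in\g$ we
write $D_X$ for the derivative along the vector field $\om^{-1}(X)$ and
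$\Fl^X_t$ for its flow. The curvature function
$\ka:\G\to\Lambda^2\g^*\otimes\g$ is characterised by
\begin{equation}\label{comm}
[\om^{-1}(X),\om^{-1}(Y)]=\om^{-1}\bigl([X,Y]-\ka(X,Y)\bigr).
\end{equation}
It vanishes if one argument lies in $\p$. The geometry is
\emph{torsion-free} if $\ka(X,Y)\in\p$ for all $X,Y$.

Let $\mathcal O$ be a homogeneous space of $G$. A \emph{holonomy reduction}
of type $\mathcal O$ is a $P$-equivariant smooth map $s:\G\to\mathcal O$
which is parallel, that is,
\begin{equation}\label{par}
s(\Fl^X_t(u))=\exp(-tX)\cdot s(u)\qquad(X\in\g).
\end{equation}
For $\al\in s(\G)$ let $H$ be the stabiliser of $\al$, and put $Q=H\cap P$
and $\G_\al=s^{-1}(\al)$. The image $M_\al$ of $\G_\al$ in $M$ is a
\emph{curved orbit}. We use the following facts from \cite[Theorem
2.6]{CGH}. The subset $M_\al$ is an initial submanifold, and
$\G_\al\to M_\al$ is a principal $Q$-bundle. The form $\om$ restricts to a
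Cartan connection $\om_\al$ of type $(H,Q)$ on it, whose curvature
function is the restriction of $\ka$ to $\Lambda^2\h$.

The pair $(\h,\q)$ is often not effective. Let $\kk$ be the largest ideal
of $\h$ contained in $\q$, and put $\bar\h=\h/\kk$ and $\bar\q=\q/\kk$.
The kernel $K$ of the action of $Q$ on $\bar\h$ has Lie algebra $\kk$, by
maximality of $\kk$. Hence $\om_\al$ modulo $\kk$ descends to a Cartan
connection $\bar\om_\al$ on $\G_\al/K\to M_\al$, modelled on
$(\bar\h,\bar\q)$. We say that $M_\al$ is of \emph{flag type} if $\bar\h$
is semisimple and $\bar\q$ is parabolic in it.

\subsection{The Ricci trace}\label{ricci}
Regard $\ka_X:=\ka(X,\cdot)$ as an endomorphism of $\g$. For any Cartan
connection $\om$ we define
\begin{equation}\label{ric}
\Ric(\om)(X,W)=\tr(\ad_W\circ\ka_X)\qquad(X,W\in\g).
\end{equation}
For an affine connection and translations $X,W$, this is the usual Ricci
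tensor.

\begin{lem}
Along $\G_\al$, the form $\Ric(\om_\al)$ is the restriction of $\Ric(\om)$
to $\h\times\h$. It is also the pullback of $\Ric(\bar\om_\al)$. If $\om$
is torsion-free, then so are $\om_\al$ and $\bar\om_\al$.
\end{lem}
\begin{proof}
By \eqref{par}, $\om^{-1}(X)$ is $s$-related to the generator of the
action of $\exp(-tX)$ on $\mathcal O$. These generators define a Lie
algebra homomorphism, so \eqref{comm} shows that $\ka(u)(X,Y)$ annihilates
$s(u)$. Thus along $\G_\al$ we have $\ka(X,Y)\in\h$ for \emph{all}
$X,Y\in\g$.

For $X,W\in\h$, the map $\ad_W\circ\ka_X$ therefore sends $\g$ into $\h$,
and its traces on $\g$ and on $\h$ agree. It also kills $\q$, so the trace
can be computed on $\h/\q=\bar\h/\bar\q$. The last claim follows from
$\h\cap\p=\q$.
\end{proof}

\subsection{Parabolic geometries}\label{parab}
We refer to \cite[Chapter 3]{CS} for the background to this subsection.
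Let $\g=\g_{-k}\oplus\dots\oplus\g_k$ be a graded real semisimple Lie
algebra such that $\g_{-1}$ generates $\g_-$ and no simple ideal lies in
$\g_0$. Put $\p=\g_0\oplus\p_+$, where $\p_+=\g_1\oplus\dots\oplus\g_k$.

Let $\langle\ ,\ \rangle$ be the Killing form and $\sigma$ a Cartan
involution reversing the grading. Choose a homogeneous basis $X_i$ of
$\g_-$ which is orthonormal for $(A,A')=-\langle A,\sigma A'\rangle$. Then
$Z_i=-\sigma X_i$ is the dual basis of $\p_+$, and $\ad Z_i$ is the adjoint
of $\ad X_i$.

We identify $C^r=\Lambda^r\p_+\otimes\g$ with the space of $\g$-valued
$r$-forms on $\g/\p\cong\g_-$. It is graded by total degree, called
\emph{homogeneity}. Let $\partial:C^r\to C^{r+1}$ be the Lie algebra
cohomology differential of $\g_-$. Its adjoint is the Kostant
codifferential $\de=\de_1+\de_2$, where
\begin{align*}
\de_1(W_1\wedge\dots\wedge W_r\otimes A)&=\sum_i(-1)^{i+1}
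 W_1\wedge\cdots\widehat{W_i}\cdots\wedge W_r\otimes[W_i,A],\\
\de_2(W_1\wedge\dots\wedge W_r\otimes A)&=\sum_{i<j}(-1)^{i+j+1}[W_i,W_j]
 \wedge W_1\cdots\widehat{W_i}\cdots\widehat{W_j}\cdots W_r\otimes A.
\end{align*}
Both summands are $\p$-equivariant, and $\de^2=\de_2^2=0$. The formulae
also give
\begin{equation}\label{cartan}
\de(Z\wedge\ph)+Z\wedge\de\ph=Z\cdot\ph\qquad(Z\in\p_+),
\end{equation}
where the dot denotes the natural action on $C^r$. Note that every element
of $\de_2C^2\subset[\p_+,\p_+]\otimes\g$ vanishes on $\g_{-1}$.

Put $\square=\partial\de+\de\partial$. By adjointness, $\square\ph=0$
implies $\partial\ph=0$. By Kostant's formula (\cite{Ko}, \cite[Section
3.3]{CS}), $\square$ acts on each $\g_0$-isotypic component of the
complexification of $C^r$ by a scalar which depends only on the type of
the component, and not on $r$. (The Casimir element acts as the identity
on every simple ideal of $\g$, so this includes non-simple $\g$.) In
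particular, $\square$ commutes with $\de_1$.

A Cartan connection modelled on $(\g,\p)$ is \emph{regular} if all
components of $\ka$ have positive homogeneity, and \emph{normal} if
$\de\ka=0$. Torsion-free connections are regular, as are all connections
for $k=1$. Since $\de_1\ka(X)=\sum_i[Z_i,\ka(X_i,X)]$, we have
\begin{equation}\label{ricd}
\langle\de_1\ka(X),W\rangle=\Ric(\om)(X,W).
\end{equation}

Finally, define $\Xi:\G\to C^2$ and $\Theta(\om):\G\to C^1$ by
\begin{equation}\label{theta}
\langle\Xi(X,Y),W\rangle=\tr\bigl(\ad_W\circ(\ka_X\ka_Y-\ka_Y\ka_X)\bigr),
\qquad\Theta(\om)=\de_2\Xi.
\end{equation}
If $\om$ is torsion-free, then $\ka_X\ka_Y=0$. If $k=1$, then $\de_2=0$.
In both cases $\Theta(\om)=0$.

\subsection{The curved orbit theorem}\label{main}

\begin{thm}
Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$ with a holonomy
reduction $s$ of type $\mathcal O$, and let $M_\al$ be a curved orbit.
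\begin{enumerate}
\item[(i)] Let $(\G'\to M',\om',s')$ be another such reduction of the same
type. Let $U\subset M_\al$ and $U'\subset M'_\al$ be open subsets which are
embedded submanifolds of $M$ and $M'$. Then every isomorphism of principal
$Q$-bundles $\G_\al|_U\to\G'_\al|_{U'}$ extends to an isomorphism of
principal $P$-bundles $\Phi:\G|_N\to\G'|_{N'}$ over open neighbourhoods $N$
of $U$ and $N'$ of $U'$, such that $s'\circ\Phi=s$. In particular, the base
map of $\Phi$ matches up all curved orbits in $N$ and $N'$.
\item[(ii)] Suppose that $\om$ is a regular normal parabolic geometry with
$\Theta(\om)=0$. For instance, $\om$ may be any normal parabolic geometry
which is torsion-free or $|1|$-graded. Then $\Ric(\om_\al)=0$.
\item[(iii)] If $\om$ is a torsion-free normal parabolic geometry and
$M_\al$ is of flag type, then $\bar\om_\al$ is torsion-free, regular and
normal.
\item[(iv)] More generally, let $\om$ be as in \textup{(ii)} and let
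$M_\al$ be of flag type. If $\bar\om_\al$ is torsion-free, then it is
normal. If $\bar\h$ is simple and $\bar\om_\al$ is regular, then
$\bar\om_\al$ is normal if and only if $\Theta(\bar\om_\al)=0$.
\end{enumerate}
\end{thm}

The isomorphism in (i) need not respect the connections. For small $U$ and
$M'=G/P$ one recovers the local comparison of \cite{CGH}, while for
embedded orbits one can take $U=M_\al$.

\subsection{Normality versus the Ricci condition}\label{two}
Parts (ii)--(iv) rest on the following result, in which no holonomy
reduction occurs.

\begin{thm}
For a regular parabolic geometry, consider the conditions
\[
\textup{(a)}\ \ \om\text{ is normal},\qquad
\textup{(b)}\ \ \Ric(\om)=0,\qquad
\textup{(c)}\ \ \Theta(\om)=0.
\]
If \textup{(a)} holds, then \textup{(b)} and \textup{(c)} are equivalent.
If $\g$ is simple or $\om$ is torsion-free, then \textup{(b)} and
\textup{(c)} together imply \textup{(a)}. In particular, a torsion-free
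parabolic geometry is normal if and only if $\Ric(\om)=0$.
\end{thm}

We first prove an algebraic injectivity statement.

\begin{lem}
Let $\ph\in C^1$ vanish on $\g_{-1}$ and satisfy $\de\ph=0$ and
$\de_1\partial\ph=0$. Suppose that $\ph$ has values in $\p$, or that $\g$
is simple and $\ph$ is homogeneous of positive degree. Then $\ph=0$.
\end{lem}
\begin{proof}
Suppose that $\ph\neq0$. Let $a\geq2$ be minimal with
$\ph|_{\g_{-a}}\neq0$, and put $\ph_i=\ph(X_i)$ and
$I=\{i:X_i\in\g_{-a}\}$. For $X\in\g_{-a}$ we have
\[
\de_1\partial\ph(X)=\sum_i\bigl[Z_i,\,[X_i,\ph(X)]-[X,\ph_i]
-\ph([X_i,X])\bigr].
\]
Since $\sum_i[Z_i,\ph_i]=\de\ph=0$, the middle terms contribute
$-\sum_i[[Z_i,X],\ph_i]$. For the last terms, expand
$[X_i,X]=\sum_l\langle X_i,[X,Z_l]\rangle X_l$. They then contribute the
sum of $[[Z_l,X],\ph_l]$ over those $l$ for which $Z_l$ has degree greater
than $a$. By minimality of $a$, what remains is
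\[
\de_1\partial\ph(X)=\sum_i[Z_i,[X_i,\ph(X)]]
-\sum_{i\in I}[[Z_i,X],\ph_i].
\]
Put $X=X_j$, take the inner product with $\ph_j$ and sum over $j\in I$. By
the Jacobi identity and adjointness,
\[
(\ph_j,[[Z_i,X_j],\ph_i])=([X_i,\ph_j],[X_j,\ph_i])
-([Z_j,\ph_j],[Z_i,\ph_i]).
\]
We obtain
\[
0=\sum_{i\notin I,\ j\in I}|[X_i,\ph_j]|^2
+\frac12\sum_{i,j\in I}\bigl|[X_i,\ph_j]-[X_j,\ph_i]\bigr|^2
+\Bigl|\sum_{i\in I}[Z_i,\ph_i]\Bigr|^2.
\]
As $a\geq2$, the first sum involves a basis of $\g_{-1}$. Hence the nonzero
space $\ph(\g_{-a})$ lies in the centraliser $\mathfrak z$ of $\g_-$.

Now $\mathfrak z$ is graded and $\g_0$-invariant. If $\mathfrak z_b\neq0$,
then by the Poincar\'e--Birkhoff--Witt theorem the ideal generated by
$\mathfrak z_b$ is concentrated in degrees $\geq b$. Every nonzero ideal
meets $\g_-$, so $b<0$. If $\g$ is simple, then $b=-k$. Either hypothesis
on $\ph$ now gives a contradiction, since in the second case
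$\ph(\g_{-a})$ has degree greater than $-a\geq-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
On functions $\ph:\G\to C^r$ define
\[
\mathbf d\ph=\partial\ph+\sum_iZ_i\wedge D_{X_i}\ph,\qquad
\mathcal N\ph=\sum_iZ_i\cdot D_{X_i}\ph.
\]
The operators $\mathbf d-\partial$ and $\mathcal N$ strictly raise
homogeneity, and $\mathcal N$ commutes with $\de_1$. From \eqref{cartan} we
get
\[
\de\mathbf d+\mathbf d\de=\square+\mathcal N,
\]
a version of the curved Casimir identity of \cite{CSo}. By \eqref{comm},
the Bianchi identity reads $\mathbf d\ka=-J$, where $J(X,Y,Z)$ is the
cyclic sum of $\ka(\ka(X,Y),Z)$. Therefore
\begin{equation}\label{weitz}
\mathbf d\de\ka=(\square+\mathcal N)\ka+\de J.
\end{equation}

Put $R=\de_1\ka$ and $B=\de_2\ka$, viewed as endomorphisms of $\g$ which
kill $\p$. Since
\[
J(\cdot,Y,Z)=\ka_Z\ka_Y-\ka_Y\ka_Z+\ka_{\ka(Y,Z)}
\]
and $\langle\de_1J(Y,Z),W\rangle=-\tr(\ad_W\circ J(\cdot,Y,Z))$, formulae
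\eqref{ricd} and \eqref{theta} give $\de_1J=\Xi-R\circ\ka$. Moreover,
$\de^2=\de_2^2=0$ implies $\de_1\de=-\de_2\de_1$, and $\de_2$ does not act
on the values of a cochain. Thus $\de_1\de J=-\Theta(\om)+R\circ B$.
Applying $\de_1$ to \eqref{weitz}, we arrive at
\begin{equation}\label{key}
\de_1\mathbf d(R+B)=(\square+\mathcal N)R-\Theta(\om)+R\circ B.
\end{equation}

If (a) and (b) hold, then $R=B=0$, and \eqref{key} gives (c).

Assume (a) and (c). Then $B=-R$ and $(\square+\mathcal N)R=R\circ R$.
Suppose that $R\neq0$, and let $R_\ell$ be its lowest homogeneous component
which is not identically zero. Regularity gives $\ell>0$, so $R\circ R$ has
no component of degree $\ell$. Hence $\square R_\ell=0$, and so
$\partial R_\ell=0$. A $1$-cocycle on $\g_-$ is determined by its values on
the generating subspace $\g_{-1}$. But $R_\ell=-B_\ell$ vanishes there, a
contradiction.

Assume (b) and (c). Then $B=\de\ka$, so $\de B=0$, and \eqref{key} reduces
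to $\de_1\mathbf dB=0$. If $B\neq0$, then its lowest nonzero component
$B_\ell$ has $\ell>0$, vanishes on $\g_{-1}$, and satisfies
$\de B_\ell=0$ and $\de_1\partial B_\ell=0$. If $\om$ is torsion-free, then
$B_\ell$ has values in $\p$. Under either hypothesis the lemma applies at
every point of $\G$ and gives $B_\ell=0$. This contradiction proves (a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
For (i) we apply the normal coordinates of \cite{CGH} along a whole normal
bundle. Choose a subbundle $\nu$ of $\G_\al|_U\times_Q\g$ complementary to
$\G_\al|_U\times_Q(\h+\p)$. The pairs $(u,X)$ with $[u,X]\in\nu$ form a
principal $Q$-bundle $\tilde\nu\to\nu$. For $q\in Q$ we have
$\Fl_1^{\Ad(q^{-1})X}(uq)=\Fl_1^X(u)q$. Hence
\[
\Psi:\tilde\nu\times_QP\to\G,\qquad[(u,X),b]\mapsto\Fl_1^X(u)\,b,
\]
is a principal bundle map, defined over a neighbourhood of the zero section
of $\nu$.

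Its base map is the inclusion of $U$ on the zero section. It has invertible
derivative there, because $TU$ corresponds to $(\h+\p)/\p\subset\g/\p$.
Since $U$ is embedded, the usual tubular neighbourhood argument shows that
the base map is a diffeomorphism from a smaller neighbourhood of the zero
section onto a neighbourhood of $U$. By \eqref{par},
\[
s\bigl(\Psi([(u,X),b])\bigr)=b^{-1}\exp(-X)\cdot\al.
\]

Let $F$ be the given isomorphism. Use it to transport $\nu$ to $U'$, and
define $\Psi'$ in the same way. After shrinking the neighbourhoods,
\[
\Phi\bigl(\Psi([(u,X),b])\bigr)=\Psi'([(F(u),X),b])
\]
defines an isomorphism extending $F$. The formula for $s\circ\Psi$ and its
analogue for $s'\circ\Psi'$ give $s'\circ\Phi=s$.

In the setting of (ii), Theorem \ref{two} gives $\Ric(\om)=0$. By Lemma
\ref{ricci}, $\Ric(\om_\al)$ and $\Ric(\bar\om_\al)$ vanish. If $M_\al$ is
of flag type, then no simple ideal of $\bar\h$ lies in $\bar\q$, so Theorem
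\ref{two} applies to $\bar\om_\al$ as well. This proves (iv). Part (iii)
follows because torsion-freeness passes from $\om$ to $\bar\om_\al$.\qed

\section{Examples and applications}\label{apps}

\subsection{Einstein metrics}
Let $\om$ be a torsion-free normal parabolic geometry. Suppose that
$\bar\q$ has a $Q$-invariant complement $\n$ in $\bar\h$. Then
$\bar\om_\al$ splits into a soldering form and a connection, and we obtain
a linear connection $\nabla$ on $M_\al$. Its torsion is $-[X,Y]_\n$, and
its curvature is $\bar\ka(X,Y)-[X,Y]_{\bar\q}$, where $\bar\ka$ is the
curvature function of $\bar\om_\al$. Taking traces and using Theorem
\ref{main}(ii), we get
\[
\Ric^\nabla(X,W)=-\tr\bigl(\n\ni Z\mapsto[[Z,X]_{\bar\q},W]\bigr).
\]
So $\nabla$ has the Ricci tensor of the homogeneous model. For open orbits
of certain conformal holonomy reductions this was observed in \cite{ADL}.
If $\bar\h$ is semisimple and $[\n,\n]\subset\bar\q$, then the right hand
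side is $-\frac12$ times the Killing form of $\bar\h$, and $\nabla$ is the
Levi-Civita connection of the metric defined by this form.

\begin{cor}
For any holonomy reduction of a torsion-free normal parabolic geometry,
every curved orbit modelled on a semisimple symmetric space carries a
canonical pseudo-Riemannian Einstein metric.
\end{cor}

\subsection{Closed orbits and CR structures}
Let $G$ be complex and $H$ a connected complex algebraic subgroup. A closed
$H$-orbit in $G/P$ is a projective variety, so its stabiliser is parabolic
in $H$. Thus \emph{all} curved orbits modelled on closed orbits are of flag
type, and Theorem \ref{main}(iii) applies to them.

Next, consider an integrable CR structure with a parallel standard tractor
of nonzero length, as in \cite[Section 3.6]{CGH}. The normal connection is
torsion-free, and the zero locus of the underlying density is of flag type.
So the connection induced on this locus is its normal CR connection.

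Finally, take an almost complex projective structure of complex dimension
at least two with a parallel Hermitian tractor metric, as in \cite[Section
3.3]{CGH}. The grading has $k=1$, so all curved orbits have vanishing Ricci
trace, even in the non-integrable case. Along the hypersurface orbit $M_0$,
the torsion takes values in $TM_0$, because $\ka$ takes values in $\h$. It
has type $(0,2)$, so its values span a complex subspace and hence lie in
the contact distribution. The induced connection is therefore regular. By
Theorem \ref{main}(iv) it is normal exactly when its tensor $\Theta$
vanishes, and in particular when the ambient structure is torsion-free.

\subsection{Fefferman-type constructions}
Suppose that $Q\subset Q'\subset H$ and that the curvature of $\om_\al$
vanishes on insertion of $\q'$. Then $\om_\al$ descends to a geometry of
type $(H,Q')$ on local leaf spaces, with the same curvature function; see
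\cite[Theorem 1.5.14]{CS}. Torsion-freeness and the Ricci trace are
unchanged. So if $\om$ is torsion-free and normal and $(\h,\q')$ is of flag
type, Theorem \ref{two} shows that the effective geometry on the leaf space
is normal. This covers the normality statement of \cite{CG}, and the leaf
spaces in \cite[Theorem 3.5(2)]{CGH}.

For open orbits there is a converse. Let $(G,P)$ and $(H,Q')$ be parabolic
pairs as in \ref{parab}, with $H\subset G$, $\h+\p=\g$ and
$Q=H\cap P\subset Q'$. A geometry $(\G'\to N,\om')$ of type $(H,Q')$ then
extends to a geometry $\om$ of type $(G,P)$ on $\G'\times_QP\to\G'/Q$.

\begin{cor}
If the curvature of $\om'$ has values in $\q$, then $\om$ is normal if and
only if $\om'$ is normal.
\end{cor}
\begin{proof}
Both connections are torsion-free. For $W\in\p$, the map $\ad_W\circ\ka_X$
has image in $\p$ and kills $\p$, so it is trace-free. Thus $\Ric(\om)$
factors through $\g/\p$ in both arguments. Since $\h+\p=\g$, it is
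determined by its restriction $\Ric(\om')$. Now apply Theorem \ref{two} to
both connections.
\end{proof}

\subsection{Counterexamples with torsion}\label{counter}
We use the inclusion of free distributions into almost spinorial geometry.
Doubrov and Slov\'ak \cite{DS} studied when the normal connection of such a
distribution extends to a normal connection. Here we start from the other
end.

Let $V=\R^5$, with basis $e_a$ and dual basis $e^a$. On
$V\oplus V^*\oplus\R e_+\oplus\R e_-$ take the split inner product which
pairs $V$ with $V^*$ and $e_+$ with $e_-$. Let $G=SO_0(6,6)$, let $P$ be the
stabiliser of the isotropic subspace $V^*\oplus\R e_+$, and let $H$ be the
stabiliser of $e_+-e_-$. Then $\g$ is $|1|$-graded,
$\h=\mathfrak{so}(6,5)$, and $\g=\h\oplus\m$ with $\m\cong\R^{11}$. The
subalgebra $\q$ is the stabiliser of $V^*$ in $\h$. It defines a
$|2|$-grading with $\h_0\cong\mathfrak{gl}(V)$, $\h_{-1}\cong V$ and
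$\h_{-2}\cong\Lambda^2V$. Both $\h/\q$ and $\g/\p$ have dimension $15$, so
they coincide.

\begin{thm}
There are regular normal geometries of type $(G,P)$ with a holonomy
reduction to $H$ and a single curved orbit, of flag type, such that
\begin{enumerate}
\item[(1)] the induced connection is neither regular nor normal;
\item[(2)] the induced connection is regular but not normal.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X_a\in\h_{-1}$ correspond to $e_a$, put $X_{ab}=[X_a,X_b]$ for $a<b$,
and let $\theta^a,\theta^{ab}$ be the dual basis. A form
$\gamma\in\Omega^1(M,\h)$ whose $\h_-$-component is a coframe defines Cartan
connections $\om_\al$ on $M\times Q$ and $\om$ on $M\times P$. The former
is induced by a holonomy reduction of the latter with a single curved
orbit. Along $M\times\{e\}$, both curvature functions are given by
$d\gamma+\frac12[\gamma,\gamma]$, written in this coframe.

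The connection $\om$ is regular, and it is normal if and only if
$\Ric(\om)=0$. In the rest of the proof, $\partial$, $\de_1$, $\de_2$ and
$C^r$ refer to $(\h,\q)$. Since the bracket $\Lambda^2\h_1\to\h_2$ is
bijective, $\de_2\ka=0$ if and only if $\ka(X_a,X_b)=0$ for all $a,b$.

The linear map $\ka\mapsto\Ric(\om)\in(\h/\q)^*\otimes\g^*$ preserves
weights for the diagonal matrices in $\mathfrak{gl}(V)$. Let
$\varepsilon_a$ be the weight of $e_a$, and call $\sum|c_a|$ the
\emph{size} of $\sum c_a\varepsilon_a$. The weights of
$(\h/\q)^*\otimes\h^*$ have size at most $4$, and those of
$(\h/\q)^*\otimes\m^*$ have size at most $3$.

We take for $M$ a Lie group with a left invariant coframe, again written
$\theta^a,\theta^{ab}$, which satisfies
\[
d\theta^a=0,\qquad d\theta^{ab}=-\theta^a\wedge\theta^b+\tau^{ab}.
\]
Such a group exists as soon as the constant coefficient two-forms
$\tau^{ab}$ are closed by virtue of these equations. The form
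$\gamma_0=\sum\theta^aX_a+\sum\theta^{ab}X_{ab}$ then has curvature
$\sum\tau^{ab}\otimes X_{ab}$.

(1) Put $\tau^{34}=\theta^1\wedge\theta^2$, let all other $\tau^{ab}$ be
zero, and take $\gamma=\gamma_0$. Then $\ka$ is a weight vector of size $4$.
On the other hand, $\Ric(\om)$ lies in
$\operatorname{span}(\theta^1,\theta^2)\otimes\g^*$, whose weights have size
at most $3$. So $\Ric(\om)=0$. Since $\ka(X_1,X_2)=X_{34}$, the connection
$\om_\al$ is not regular. We also have $\de_1\ka=0$ and $\de_2\ka\neq0$, so
it is not normal.

(2) Let the nonzero $\tau^{ab}$ be
\begin{gather*}
\tau^{24}=\theta^1\wedge\theta^{13},\qquad
\tau^{34}=\theta^1\wedge\theta^{12},\\
\tau^{15}=\theta^2\wedge\theta^{24}-\theta^3\wedge\theta^{34}
+\theta^{12}\wedge\theta^{13}.
\end{gather*}
The first two are closed. So is the third, because
\[
d(\theta^2\wedge\theta^{24}-\theta^3\wedge\theta^{34})
=\theta^1\wedge\theta^2\wedge\theta^{13}
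-\theta^1\wedge\theta^3\wedge\theta^{12}
=-d(\theta^{12}\wedge\theta^{13}).
\]
Write the curvature of $\gamma_0$ as $T+S$, where
$S=\theta^{12}\wedge\theta^{13}\otimes X_{15}$. The four terms of $T$ have
homogeneity $1$ and weights of size $5$, so they do not contribute to
$\Ric(\om)$. The term $S$ has homogeneity $2$ and weight
$\mu=\varepsilon_5-\varepsilon_1-\varepsilon_2-\varepsilon_3$. Moreover,
$\de_1S\neq0$: for $W=e_3\otimes e^5\in\h_0$ we have
\[
\langle\de_1S(X_{12}),W\rangle=\theta^{13}([W,X_{15}])=1.
\]

Put $E_i=e_5\otimes e^i\in\h_0$. The weight space $C^1_\mu$ is spanned by
\[
\theta^{12}\otimes E_3,\qquad\theta^{13}\otimes E_2,\qquad
\theta^{23}\otimes E_1.
\]
Its elements vanish on $\h_{-1}$ and have values in $\q$. They are killed
by $\de$, since $\mu$ is not a weight of $\h$. By Lemma \ref{two},
$\de_1\partial$ is injective on $C^1_\mu$, and hence maps this space onto
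itself. So there is $\ph\in C^1_\mu$ with $\de_1(S+\partial\ph)=0$, and
necessarily $\ph\neq0$.

View $\ph$ as an $\h_0$-valued one-form on $M$ and take
$\gamma=\gamma_0+\ph$. The matrices $E_1,E_2,E_3$ commute, and
$\tau^{12}=\tau^{13}=\tau^{23}=0$. Therefore the curvature of $\gamma$ is
exactly
\[
\ka=T+S+\partial\ph.
\]
This has positive homogeneity, so $\om_\al$ is regular. The component of
$\Ric(\om)$ in $(\h/\q)^*\otimes\h^*$ vanishes by the choice of $\ph$. The
component in $(\h/\q)^*\otimes\m^*$ vanishes because $\mu$ has size $4$.
Hence $\om$ is normal. However, $\ka(X_a,X_b)=-\ph(X_{ab})$ is nonzero for
some $a,b$. Thus $\de\ka=\de_2\ka\neq0$, and $\om_\al$ is not normal.
\end{proof}

\begin{rem}
In example (2), Theorem \ref{main}(iv) shows that $\Theta(\om_\al)\neq0$,
so the obstruction does occur. The additional hypothesis for the
implication from (b) and (c) to (a) in Theorem \ref{two} cannot be omitted
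either. Take $\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(3,\R)$ with a Borel
subalgebra. Let $X_0$ span the degree $-1$ part of the first ideal and
$X_1,X_2$ that of the second. The construction above gives a geometry with
$\ka=\theta^1\wedge\theta^2\otimes X_0$. It is regular and has $\Ric=0$ and
$\Theta=0$, but $\de_2\ka\neq0$.
\end{rem}

\end{document}
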